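\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{threesub}{Three Subgroup Lemma}

\begin{document}

\title[A short proof of the generalized Hall theorem]{A short proof of the
generalized Hall theorem on finite-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Alcober and Morigi, extending a theorem of P. Hall, proved that
$Z_{2i}(G)$ has finite index in a group $G$ whenever $\gamma_{i+1}(G)$ is
finite modulo $Z_i(G)$. We give a short proof by induction on $i$: if $G$
satisfies the hypothesis for $i$, then $G/Z_2(G)$ satisfies it for $i-1$.
The argument rests on the Three Subgroup Lemma and uses none of the
finiteness theorems of Schur, Baer and Hall.
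\end{abstract}
\maketitle

\section{Introduction}

Write $\gamma_i(G)$ and $Z_i(G)$ for the terms of the lower and upper central
series of a group $G$. By the theorems of Schur (for $i=1$) and Baer,
finiteness of $G/Z_i(G)$ forces finiteness of $\gamma_{i+1}(G)$; see 14.5.1 in
\cite{R}. In the other direction, P. Hall \cite{H} found that finiteness of
$\gamma_{i+1}(G)$ forces that of $G/Z_{2i}(G)$. When $i=1$, it is enough that
$G'$ be finite modulo the center, by work of Fern\'andez-Alcober and Moret\'o
\cite{FMo} and of Podoski and Szegedy \cite{PS1}; see also Isaacs \cite{I} for
finite groups. Fern\'andez-Alcober and Morigi \cite{FM} then settled the
general case, and the purpose of this note is to give a simpler proof of their
theorem.

\begin{thmA}[Fern\'andez-Alcober and Morigi]
For any group $G$, if $\gamma_{i+1}(G)\cap Z_i(G)$ has finite index in
$\gamma_{i+1}(G)$, then $Z_{2i}(G)$ has finite index in $G$.
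\end{thmA}

The proof in \cite{FM} has three stages. First, Hall's theorem, two theorems
of Baer and an inductive construction of centralizers are used to carry the
hypothesis over to $\gamma_{i+2}(G),\ldots,\gamma_{2i+1}(G)$, and to obtain a
subgroup $C$ of finite index centralizing certain sections of $G$. Next, a
commutator calculation places the subgroups $[C,G,\ldots,G,C]$ in the upper
central series. A further induction, modelled on Hall's, finishes the argument.
Later work includes rank and Chernikov analogues of the finiteness result in
the first stage \cite{CLS}, and a version of Hall's theorem for the hypercenter
\cite{CDR}, but we know of no other proof of Theorem A for general $i$.

We replace all three stages by a single step, which goes from
$\gamma_{i+1}(G)$ back to $\gamma_i(G)$.

\begin{thmB}
Let $i\ge 1$. If $\gamma_{i+1}(G)$ is finite modulo $Z_i(G)$, then
$\gamma_i(G)$ is finite modulo $Z_{i+1}(G)$.
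\end{thmB}

The conclusion says exactly that $G/Z_2(G)$ satisfies the hypothesis with
$i-1$ in place of $i$, so Theorem A follows at once by induction. Theorem B can
be deduced from the results of \cite{FM}; the point is that it has a short
direct proof. Since Hall's theorem is not used, it is reproved as a special
case. It is remarked in \cite{FM} that $|G:Z_{2i}(G)|$ can be bounded, and our
argument gives this too: if $m=|\gamma_{i+1}(G):\gamma_{i+1}(G)\cap Z_i(G)|$,
then
\begin{equation}\label{bound}
\log_2|G:Z_{2i}(G)|\le \bigl((2i+1)\log_2 m\bigr)^{2^i}.
\end{equation}

Some of our ingredients come from earlier work. As in Proposition 2.3 of
\cite{FM}, we cover a finite section of $G$ by commutators in finitely many
elements, and then centralize these elements modulo a normal subgroup. For
$i=1$, Podoski and Szegedy \cite{PS2} use such elements, and also elements
which detect non-centrality in $G'$. The induction in Lemma \ref{key} is of a
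familiar type; compare Bryant's Lemma 2.5 in \cite{B} on iterated centralizers,
reworked in \cite{AB}. What we believe to be new is the induction through
$G/Z_2(G)$, and the proof of Theorem B by showing that a centralizer is
self-normalizing.

\section{The results}

Commutators are left-normed, $\gamma_1(G)=G$ and $Z_0(G)=1$. A subgroup $X$ is
\emph{finite modulo} a normal subgroup $N$ if $|XN:N|=|X:X\cap N|$ is finite.
Recall that $y\in Z_k(G)$ if and only if $[y,g_1,\ldots,g_k]=1$ for all
$g_1,\ldots,g_k\in G$. In particular, $H\cap Z_k(G)\le Z_k(H)$ for every
subgroup $H$ of $G$.

We quote only two textbook facts, 5.1.10 and 5.1.11 in \cite{R}. The first is
the following.

\begin{threesub}
Let $X,Y,W$ be subgroups and $N$ a normal subgroup of a group. If
$[X,Y,W]\le N$ and $[Y,W,X]\le N$, then $[W,X,Y]\le N$.
\end{threesub}

The second is its standard consequence that, in every group $G$,
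\begin{equation}\label{central}
[Z_k(G),\gamma_j(G)]\le Z_{k-j}(G)\qquad\text{for } 1\le j\le k.
\end{equation}

We begin with a criterion for an element of $\gamma_i(G)$ to lie in
$Z_{i+1}(G)$. It involves no finiteness assumption.

\begin{lemma}\label{key}
Let $G$ be a group, $i\ge 1$ and $Z=Z_i(G)$. Let $a\in\gamma_i(G)$, and let
$H/Z$ be the centralizer of $aZ$ in $G/Z$. Suppose that
\[
\textup{(a)}\quad \gamma_{i+1}(G)\le\gamma_{i+1}(H)Z,
\qquad\qquad
\textup{(b)}\quad \gamma_{i+1}(G)\cap Z_i(H)\le Z.
\]
Then $H=G$, that is, $a\in Z_{i+1}(G)$.
\end{lemma}

\begin{proof}
Put $A=\langle a\rangle$. Then $A\le H$ and $[A,H]\le Z$. Since $Z\le H$, we
also have $Z_j(G)\le Z_j(H)$ for $j\le i$. Hence $A\le Z_{i+1}(H)$, and so $A$
centralizes $\gamma_{i+1}(H)$ by (\ref{central}). As $A\le\gamma_i(G)$, it
centralizes $Z$ as well, again by (\ref{central}). Thus (a) gives
$[A,\gamma_{i+1}(G)]=1$.

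Let $K=N_G(H)$, so that every $Z_j(H)$ is normal in $K$. We claim that
\begin{equation}\label{claim}
[A,\gamma_{i+1-j}(K)]\le Z_j(H)\qquad\text{for } 0\le j\le i.
\end{equation}
The case $j=0$ has just been proved. Assume (\ref{claim}) for some $j<i$, and
put $L=\gamma_{i-j}(K)$. Then
\begin{align*}
[L,H,A]&\le[\gamma_{i+1-j}(K),A]\le Z_j(H),\\
[H,A,L]&\le[Z_i(G),\gamma_{i-j}(G)]\le Z_j(G)\le Z_j(H).
\end{align*}
The Three Subgroup Lemma, applied in $K$, yields $[A,L,H]\le Z_j(H)$. Since
$[A,L]\le[H,K]\le H$, this means that $[A,L]\le Z_{j+1}(H)$, and the claim
follows.

Taking $j=i$ and using (b), we get $[A,K]\le\gamma_{i+1}(G)\cap Z_i(H)\le Z$.
By the definition of $H$, it follows that $N_G(H)=H$. Now $H$ contains
$\gamma_{i+1}(G)$ by (a), and whenever $H$ contains $\gamma_{k+1}(G)$ it is
normalized by $\gamma_k(G)$, hence contains $\gamma_k(G)$. Therefore $H=G$.
\end{proof}

To prove Theorem B, it remains to notice that finitely many elements of $H$
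are enough to guarantee (a) and (b).

\begin{proposition}\label{step}
Let $G$ be a group and $i\ge 1$. If $\gamma_{i+1}(G)$ is finite modulo
$Z_i(G)$, then $\gamma_i(G)$ is finite modulo $Z_{i+1}(G)$.
\end{proposition}

\begin{proof}
Put $Z=Z_i(G)$, and let $1=y_1,y_2,\ldots,y_m$ be a transversal of
$\gamma_{i+1}(G)\cap Z$ in $\gamma_{i+1}(G)$. For each $k\ge 2$, write $y_k$ as
a product of commutators of weight $i+1$ and their inverses. Since
$y_k\notin Z$, we can also choose $g_{k1},\ldots,g_{ki}\in G$ with
$[y_k,g_{k1},\ldots,g_{ki}]\ne 1$. Let $S$ be the finite set consisting of the
entries of the commutators in these products, together with all the $g_{k\ell}$.

If a subgroup $H$ contains $S$ and $Z$, then $y_2,\ldots,y_m$ lie in
$\gamma_{i+1}(H)$ and outside $Z_i(H)$. The first property gives (a). As
$Z\le Z_i(H)$, the second shows that the cosets $y_2Z,\ldots,y_mZ$ do not meet
$Z_i(H)$, which gives (b). So by Lemma \ref{key}, the subgroup
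\[
B=\{a\in\gamma_i(G)\mid [a,s]\in Z\text{ for all } s\in S\}
\]
is contained in $Z_{i+1}(G)$. Finally, each $sZ$ has at most $m$ conjugates
under $\gamma_i(G)$, because $s^a=s[s,a]\in s\gamma_{i+1}(G)$ for
$a\in\gamma_i(G)$. Since $B$ is the intersection of the stabilizers of the
elements $sZ$ with $s\in S$, we conclude that $|\gamma_i(G):B|\le m^{|S|}$.
\end{proof}

Theorem A is now immediate.

\begin{theorem}\label{main}
Let $G$ be a group and $i\ge 0$. If $\gamma_{i+1}(G)$ is finite modulo
$Z_i(G)$, then $Z_{2i}(G)$ has finite index in $G$.
\end{theorem}

\begin{proof}
We use induction on $i$. For $i=0$, hypothesis and conclusion both say that $G$
is finite. Let $i\ge 1$ and $\overline G=G/Z_2(G)$. Since
$Z_{i-1}(\overline G)=Z_{i+1}(G)/Z_2(G)$, Proposition \ref{step} shows that
$\gamma_i(\overline G)$ is finite modulo $Z_{i-1}(\overline G)$. By induction,
$|G:Z_{2i}(G)|=|\overline G:Z_{2i-2}(\overline G)|$ is finite.
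\end{proof}

We close by deriving the bound (\ref{bound}), for which we only have to choose
$S$ economically in the proof of Proposition \ref{step}. The group
$\gamma_{i+1}(G)Z/Z$ has order $m$, so it is generated by the images of at most
$\log_2 m$ commutators of weight $i+1$. Start with the set $S$ of their
entries. Then $V=\langle S\rangle Z$ satisfies (a), and in particular contains
$\gamma_{i+1}(G)$. As long as $\gamma_{i+1}(G)\cap Z_i(V)$ has an element
$y\notin Z$, add to $S$ elements $g_1,\ldots,g_i$ with
$[y,g_1,\ldots,g_i]\ne 1$, and enlarge $V$ accordingly. Each such step replaces
$\gamma_{i+1}(G)\cap Z_i(V)$ by a proper subgroup which still contains
$\gamma_{i+1}(G)\cap Z$, so there are at most $\log_2 m$ steps. At the end,
$|S|\le(2i+1)\log_2 m$, and every subgroup containing $V$ satisfies (a) and
(b). Therefore
\[
\log_2|\gamma_i(G):\gamma_i(G)\cap Z_{i+1}(G)|\le(2i+1)(\log_2 m)^2.
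\]
Now put
$\lambda_k=(2i+1)\log_2|\gamma_{k+1}(G):\gamma_{k+1}(G)\cap Z_{2i-k}(G)|$ for
$0\le k\le i$. The last inequality, applied to $G/Z_{2i-2k}(G)$ with $k$ in
place of $i$, gives $\lambda_{k-1}\le\lambda_k^2$ for $k=i,\ldots,1$. Hence
$\log_2|G:Z_{2i}(G)|\le\lambda_0\le\lambda_i^{2^i}$, which is (\ref{bound}).

\end{document}
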